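\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\Einf}{\mathbf{E}_{\infty}}
\newcommand{\Eone}{\mathbf{E}_{1}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\Hev}{\mathrm{H}_{ev}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
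\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hrw}{\mathbf{E}_{\infty}\text{-}ev}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Even covers and the zero line of the even filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pstr\k{a}gowski proved that the perfect even filtration of an $\Einf$-ring agrees after completion with the filtration of Hahn-Raksit-Wilson, provided that the ring has a faithfully even flat map to an even $\Einf$-ring. We remove flatness from the hypothesis and prove the converse. For an arbitrary $\Einf$-ring, the two filtrations agree if and only if the comparison map is injective on the zero line, and this injectivity already forces a flat even cover to exist. In particular, they agree whenever the zero line is torsion-free. We also determine exactly which maps of $\Eone$-rings satisfy descent for the even filtration of modules.
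\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In \cite{HRW}, Hahn-Raksit-Wilson filter an $\Einf$-ring $R$ by taking the limit of $\tau_{\geq 2*} B$ over all maps from $R$ to $\Einf$-rings $B$ with even homotopy groups. Pstr\k{a}gowski \cite{P} constructed a second filtration, which depends only on the underlying $\Eone$-ring and can be computed by resolving modules. The two are related by a natural map
\[
c_{M} \colon \fil^{*}_{ev/R}(M) \rightarrow \fil^{*}_{\hrw/R}(M),
\]
defined for each $R$-module $M$. Following \cite{P}, we call the source the \emph{even filtration} and the target the \emph{$\Einf$-even filtration}.

By an \emph{even cover} of $R$ we mean a faithfully even flat map to an even $\Einf$-ring. The comparison theorem \cite[Theorem 7.5]{P}, which is deduced from flat descent, says that if $R$ has an even cover, then each $c_{M}$ is an equivalence after completion. To our knowledge this is the most general comparison available, and covers of this kind remain a basic hypothesis or tool in later work such as \cite{AR, G}. They can be hard to find, because killing an odd class by an $\Einf$-cell creates extended powers, which are not flat. The filtrations can also really differ, as an example of Burklund shows \cite[Example 7.9]{P}.

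In this paper we determine when the two filtrations agree. We show that
\begin{enumerate}
\item the comparison theorem needs only an injectivity condition in place of flatness,
\item this condition is necessary, and it implies that an even cover exists,
\item descent for the even filtration of modules is likewise equivalent to an injectivity condition.
\end{enumerate}

To state the first result, recall that the definition of a faithfully even flat map $f \colon R \rightarrow S$ has two halves \cite[Definition 6.15]{P}. The right $R$-modules $S$ and $\cofib(f)$ must be even flat, and the left $R$-module $\cofib(f)$ must be homologically even. We call the graded group
\[
\Hev^{0,*}(R), \qquad \Hev^{0,q}(R) \simeq \pi_{2q} \gr^{q}_{ev/R}(R),
\]
the \emph{zero line} of $R$. When $S$ is even, the second half of the definition says only that the zero line injects into $\pi_{*}S$. For a given map this is much weaker than the first half; for instance, it holds for $\ZZ \rightarrow \QQ$.

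\begin{theorem}[{\ref{thm:comparison}}]
\label{thm:intro_comparison}
For any $\Einf$-ring $R$, the following are equivalent:
\begin{enumerate}
\item $c_{M}$ is an equivalence after completion for every $R$-module $M$,
\item $c_{R}$ is an equivalence after completion,
\item $c_{R}$ is injective on the zero line,
\item $R$ has a map to an even $\Einf$-ring whose cofibre is homologically even,
\item $R$ has an even cover.
\end{enumerate}
\end{theorem}

No connectivity or finiteness is assumed. Pstr\k{a}gowski's theorem is the implication $(5 \Rightarrow 1)$, which we use, and our main contribution is $(4 \Rightarrow 5)$. Thus the hypothesis of \cite{P} turns out to be necessary, but it can be verified without exhibiting any flat algebra. In Burklund's example, Dyer-Lashof operations give classes on the zero line which vanish in every even $\Einf$-algebra. By Theorem \ref{thm:intro_comparison}, classes with this vanishing property are the only obstruction, in all cohomological degrees and for all modules at once.

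Such classes are always torsion. This gives a criterion which involves only the $\Eone$-structure, and another which can be read off from homotopy groups.

\begin{theorem}[{\ref{thm:torsion_free}, \ref{thm:exterior}}]
An $\Einf$-ring $R$ satisfies the conditions of Theorem \ref{thm:intro_comparison} in each of the following cases:
\begin{enumerate}
\item $\Hev^{0,*}(R)$ is torsion-free; for example, $R$ has a faithfully even flat map of $\Eone$-rings to a ring with even, torsion-free homotopy groups,
\item $\pi_{*}R$ or $\MU_{*}R$ is an exterior algebra on classes of odd degree over a torsion-free ring concentrated in even degrees.
\end{enumerate}
\end{theorem}

Let us outline how a cover is built from a map $R \rightarrow B$ as in $(4)$. We may assume that $R$ is an $\MU$-algebra. We kill odd classes by attaching $\Einf$-cells, and filter the result so that its associated graded algebra is defined over $\MU$. There, a theorem of Wilson shows that an even algebra built from even cells is flat. The difficulty is to lift attaching maps from the associated graded algebra to the filtered one. The obstructions vanish after tensoring with $B$, and this implies that they vanish as long as the part of the algebra below the current weight is both flat and even. Keeping that part even requires further cells, and to make room for them we index the filtration by a well-ordered monoid of real numbers rather than by the integers.

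The use of Wilson's theorem to produce flat $\Einf$-rings surjecting onto an even one is due to Hahn-Raksit-Wilson \cite[\S 3]{HRW}; see also \cite{QZ} for related periodic constructions. Filtering an algebra by its cells and arguing weight by weight is a familiar method, used for example in \cite{GKRW, B}.

Our second result concerns the descent theorem \cite[Theorem 6.26]{P}. We call a map $R \rightarrow S$ of $\Eone$-rings \emph{evenly pure} if $\pi_{2*}E \rightarrow \Hev^{0,*}(R, S \otimes_{R} E)$ is injective for every $R$-module $E$ with even homotopy groups.

\begin{theorem}[{\ref{thm:descent}}]
A map $R \rightarrow S$ of $\Eone$-rings is evenly pure if and only if
\[
\fil^{*}_{ev/R}(M) \rightarrow \varprojlim \fil^{*}_{ev/R}(S^{\otimes_{R} \bullet+1} \otimes_{R} M)
\]
is an equivalence after completion for every $M$. In this case, it is an equivalence before completion exactly when $M \simeq \varprojlim S^{\otimes_{R} \bullet+1} \otimes_{R} M$.
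\end{theorem}

The first half of the definition of faithful even flatness already implies even purity, and many evenly pure maps are not flat. So descent needs only one half of that definition, while the comparison needs only the other.

\subsection*{Notation and terminology}

A spectrum is \emph{$\pi_{*}$-even} if its odd homotopy groups vanish; for rings we simply say \emph{even}. An \emph{odd class} is a homotopy class of odd degree. Modules are left modules unless we say otherwise. A map of filtered spectra is an equivalence after completion if and only if it is an equivalence on associated graded objects. Numbered references to \cite{P} are to its revised version.

\section{The zero line}

After collecting the facts we need from \cite{P}, we reformulate condition $(4)$ of Theorem \ref{thm:intro_comparison} in the way in which it will be used.

\subsection{Even flat modules and even sheaves}

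In this subsection $R$ is an $\Eone$-ring.

\begin{recollection}
\label{rec:flat}
The \emph{perfect even} modules are generated by the $\Sigma^{2q}R$ under extensions and retracts. A module is \emph{even flat} if it is a filtered colimit of perfect even ones.
\begin{enumerate}
\item Even flat modules are closed under extensions, retracts and filtered colimits. They are preserved by extension of scalars, and by restriction along $R \rightarrow R'$ if $R'$ is even flat over $R$ \cite[4.5, 6.3, 6.7]{P}.
\item The tensor product over $R$ of an even flat module and a $\pi_{*}$-even module, in either order, is $\pi_{*}$-even \cite[4.14]{P}.
\item Every module has a map to a $\pi_{*}$-even module with even flat cofibre \cite[4.11]{P}. We call any such map an \emph{envelope}.
\end{enumerate}
\end{recollection}

\begin{recollection}
\label{rec:sheaves}
Perfect even modules form a site, whose coverings are the maps with perfect even fibre. For $q \in \frac{1}{2}\ZZ$, the sheaf $\F_{M}(q)$ is the sheafification of $\pi_{2q}\mathrm{map}_{R}(-,M)$. We write $\F_{M} = \F_{M}(0)$, so that $\F_{M}(q) \simeq \F_{\Sigma^{-2q}M}$, and
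\[
\Hev^{0,q}(R,M) = \F_{M}(q)(R).
\]
In the notation $\Hev^{0,*}$ the weight runs over the integers, and we omit $M$ when $M = R$. The module $M$ is \emph{homologically even} if $\F_{M}(q) = 0$ for one, or equivalently every, $q \notin \ZZ$.
\begin{enumerate}
\item An additive presheaf of abelian groups is a sheaf if and only if it takes cofibre sequences of perfect even modules to left exact sequences \cite[2.6]{P}. Hence filtered colimits of additive sheaves are computed on sections, and $\Hev^{0,q}(R,-)$ preserves filtered colimits.
\item A cofibre sequence $M' \rightarrow M \rightarrow M''$ gives a long exact sequence \cite[2.13]{P}
\[
\cdots \rightarrow \F_{M''}(q+\tfrac{1}{2}) \rightarrow \F_{M'}(q) \rightarrow \F_{M}(q) \rightarrow \F_{M''}(q) \rightarrow \cdots.
\]
If $M''$ is homologically even, we therefore have an exact sequence
\[
0 \rightarrow \Hev^{0,*}(R,M') \rightarrow \Hev^{0,*}(R,M) \rightarrow \Hev^{0,*}(R,M'').
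\]
\item Even flat modules and $\pi_{*}$-even modules are homologically even. If $E$ is $\pi_{*}$-even, then $\Hev^{0,*}(R,E) \simeq \pi_{2*}E$ \cite[4.17, 2.36, 2.37]{P}.
\item The spectrum $\fil^{q}_{ev/R}(M)$ is the value at $R$ of the sheaf $\tau_{\geq 2q}\mathrm{map}_{R}(-,M)$. Thus the cofibre of $\fil^{q}_{ev/R}(M) \rightarrow M$ is $(2q-1)$-truncated, and $\gr^{q}_{ev/R}(M)$ is $(2q+1)$-truncated with $\pi_{2q+1}$ equal to $\Hev^{0,q+1/2}(R,M)$. If $M$ is homologically even, then $\pi_{2q}\gr^{q}_{ev/R}(M) \simeq \Hev^{0,q}(R,M)$ \cite[2.21, 2.23, 2.31]{P}.
\end{enumerate}
\end{recollection}

\begin{remark}
\label{rem:composites}
It follows that a map of $\Einf$-rings is faithfully even flat exactly when its cofibre is even flat. Such maps are closed under base-change and transfinite composition. Since $\MU$ has even cells, $R \rightarrow R \otimes \MU$ is an example.
\end{remark}

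\begin{lemma}
\label{lem:mono}
A map $M \rightarrow N$ induces a monomorphism $\F_{M} \rightarrow \F_{N}$ if and only if it is injective on $\Hev^{0,*}(R,-)$.
\end{lemma}

\begin{proof}
The second condition says that the kernel sheaf vanishes on each $\Sigma^{2q}R$. By Recollection \ref{rec:sheaves}(1), the perfect even modules on which an additive sheaf vanishes are closed under extensions and retracts.
\end{proof}

\subsection{Detecting algebras}

We now take $R$ to be an $\Einf$-ring.

\begin{proposition}
\label{prop:detecting}
For an even $\Einf$-$R$-algebra $B$, the following are equivalent:
\begin{enumerate}
\item $\cofib(R \rightarrow B)$ is homologically even,
\item $\Hev^{0,*}(R) \rightarrow \Hev^{0,*}(R,B) \simeq \pi_{2*}B$ is injective,
\item $\pi_{*}E \rightarrow \pi_{*}(B \otimes_{R} E)$ is injective for each $R$-module $E$ which is both even flat and $\pi_{*}$-even.
\end{enumerate}
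\end{proposition}

\begin{proof}
$(1 \Leftrightarrow 2)$ Let $C$ be the cofibre. As $\F_{B}(\frac{1}{2}) = 0$, the sheaf $\F_{C}(\frac{1}{2})$ is the kernel of $\F_{R} \rightarrow \F_{B}$. Now apply Lemma \ref{lem:mono}.

$(2 \Rightarrow 3)$ Consider the class of even flat modules $M$ for which
\[
\Hev^{0,*}(R,M) \rightarrow \Hev^{0,*}(R, B \otimes_{R} M) \simeq \pi_{2*}(B \otimes_{R} M)
\]
is injective. It contains the $\Sigma^{2q}R$ and is closed under retracts and filtered colimits. It is closed under extensions, since both sides take cofibre sequences of even flat modules to left exact sequences. So it contains every even flat module. For $M = E$ the left hand side is $\pi_{2*}E$.

$(3 \Rightarrow 2)$ Let $R \rightarrow E$ be an envelope, so that $E$ is even flat. The composite $\Hev^{0,*}(R) \rightarrow \pi_{2*}E \rightarrow \pi_{2*}(B \otimes_{R} E)$ is injective, and it factors through $\pi_{2*}B$.
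\end{proof}

\begin{definition}
An even $\Einf$-$R$-algebra is \emph{detecting} if it satisfies the conditions of Proposition \ref{prop:detecting}.
\end{definition}

\begin{corollary}
\label{cor:base_change}
If $B$ is a detecting $R$-algebra and $R'$ is an even flat $\Einf$-$R$-algebra, then $B' = B \otimes_{R} R'$ is a detecting $R'$-algebra.
\end{corollary}

\begin{proof}
The ring $B'$ is even by Recollection \ref{rec:flat}(2). An even flat $R'$-module $E$ is even flat over $R$, and $B' \otimes_{R'} E \simeq B \otimes_{R} E$. Hence condition $(3)$ passes from $B$ to $B'$.
\end{proof}

\section{Even cell algebras}

This section sets up cell attachments for graded and filtered $\Einf$-algebras, and proves that over $\MU$ an even algebra built from even cells is flat. We fix an $\Einf$-ring $k$ and an additive submonoid $\Gamma \subseteq \mathbb{R}_{\geq 0}$ which is well-ordered by the usual order. Its elements are called \emph{weights}.

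\subsection{Graded and filtered modules}

\begin{notation}
We write
\[
\Gr(k) = \mathrm{Fun}(\Gamma^{\mathrm{disc}}, \Mod_{k}), \qquad \Fil(k) = \mathrm{Fun}(\Gamma, \Mod_{k}),
\]
where $\Gamma$ is viewed as a set in the first case and as a poset in the second. These filtrations are increasing, and are unrelated to the even filtration. Both $\infty$-categories are symmetric monoidal under Day convolution, given respectively by
\[
(X \otimes Y)_{\gamma} \simeq \bigoplus_{\alpha+\beta = \gamma} X_{\alpha} \otimes_{k} Y_{\beta}, \qquad (X \otimes Y)_{\gamma} \simeq \varinjlim_{\alpha+\beta \leq \gamma} X_{\alpha} \otimes_{k} Y_{\beta}.
\]
In both cases the colimit functor to $\Mod_{k}$ is symmetric monoidal, and we write $V \mapsto V(\gamma)$ for the left adjoint of $X \mapsto X_{\gamma}$. If $X$ is filtered, we put $X_{<\gamma} = \varinjlim_{\delta < \gamma} X_{\delta}$. The restriction functor $u \colon \Fil(k) \rightarrow \Gr(k)$ has a symmetric monoidal left adjoint $s$, and so is lax symmetric monoidal.
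\end{notation}

The next statement is standard for integer weights. We include the argument since $\Gamma$ may have limit points.

\begin{lemma}
\label{lem:gr}
There is a colimit-preserving, $k$-linear, symmetric monoidal functor $\gr \colon \Fil(k) \rightarrow \Gr(k)$ with $\gr(V(\gamma)) \simeq V(\gamma)$, together with a lax symmetric monoidal transformation $\rho \colon u \rightarrow \gr$, such that
\[
X_{<\gamma} \rightarrow X_{\gamma} \xrightarrow{\ \rho\ } (\gr X)_{\gamma}
\]
is a cofibre sequence for all $X$ and $\gamma$.
\end{lemma}

\begin{proof}
Consider the functor from $\Gamma^{op}$ to the ordinary category of $\Gamma$-graded pointed sets which sends $\gamma$ to $S^{0}$ placed in weight $\gamma$, and every non-identity arrow to the constant map. It is symmetric monoidal because addition in $\Gamma$ is strictly increasing in each variable. Compose it with $k \otimes \Sigma^{\infty}(-)$. By the universal property of Day convolution \cite[\S 4.8.1]{HA}, the composite extends to a colimit-preserving, $k$-linear, symmetric monoidal functor $\gr$. Restricting to $\Gamma^{\mathrm{disc}}$ gives a symmetric monoidal equivalence $\gr \circ s \simeq \mathrm{id}$. We define $\rho$ by applying $\gr$ to the counit $su \rightarrow \mathrm{id}$.

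Let $X' \rightarrow X$ be the left Kan extension of the restriction of $X$ to weights less than $\gamma$, so that $X'_{\gamma} \simeq X_{<\gamma}$, and let $X''$ be the cofibre. The object $X'$ lies in the localizing subcategory generated by the $k(\delta)$ with $\delta < \gamma$. Hence $(\gr X')_{\gamma} = 0$. The object $X''$ vanishes below weight $\gamma$, so it lies in the localizing subcategory generated by the $k(\delta)$ with $\delta \geq \gamma$. On these generators $\rho$ is an equivalence in weight $\gamma$: for $\delta = \gamma$ this is a triangle identity, and for $\delta > \gamma$ both sides vanish. Thus $X''_{\gamma} \simeq (\gr X'')_{\gamma} \simeq (\gr X)_{\gamma}$.
\end{proof}

\subsection{Attaching cells}

In this subsection, an \emph{algebra} is a commutative algebra in either $\Gr(k)$ or $\Fil(k)$, and $\mathbf{1}$ is the unit. Ordinary $\Einf$-$k$-algebras are the case $\Gamma = \{0\}$.

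\begin{definition}
Let $A$ be an algebra. A family of odd classes $x_{i} \in \pi_{n_{i}}A_{\gamma}$ determines a map $V(\gamma) \rightarrow A$, where $V = \bigoplus \Sigma^{n_{i}}k$. We say that the pushout of algebras
\[
A' = A \otimes_{\Sym(V(\gamma))} \mathbf{1}
\]
is obtained by \emph{attaching even cells of weight $\gamma$} along the $x_{i}$. Here $\Sym$ is the free algebra functor, and the augmentation is induced by $V \rightarrow 0$. An \emph{even cell algebra} is an algebra obtained from $\mathbf{1}$ by a transfinite sequence of such attachments.
\end{definition}

\begin{lemma}
\label{lem:lifting}
Let $W$ be an even cell algebra and let $p \colon X \rightarrow Y$ be a map of algebras. Suppose that $\fib(p)_{\gamma}$ is $\pi_{*}$-even whenever $W$ has a cell of weight $\gamma$. Then every map of algebras $W \rightarrow Y$ lifts to $X$.
\end{lemma}

\begin{proof}
Left lifting properties are stable under pushouts and transfinite composition, so it suffices to lift $\Sym(V(\gamma)) \rightarrow \Sym(0)$ against $p$. By adjunction, such a lifting problem is a map $V \rightarrow \fib(p)_{\gamma}$, and a solution is a nullhomotopy. One exists because $V$ is free on odd classes.
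\end{proof}

\begin{lemma}
\label{lem:attaching}
Let $A$ be an algebra whose unit $k \rightarrow A_{0}$ is an equivalence, and let $A'$ be obtained by attaching even cells of weight $\gamma > 0$ along $V \rightarrow A_{\gamma}$. Then $A_{\delta} \simeq A'_{\delta}$ for $\delta < \gamma$, and $V \rightarrow A_{\gamma} \rightarrow A'_{\gamma}$ is a cofibre sequence.
\end{lemma}

\begin{proof}
Write $P = \Sym(V(\gamma))$ and $I = \fib(P \rightarrow \mathbf{1})$. Since $\Sym^{n}(V(\gamma))$ vanishes below weight $n\gamma$, the map of $P$-modules $P \otimes V(\gamma) \rightarrow I$ is an equivalence below weight $2\gamma$. Objects which vanish below weight $2\gamma$ form a tensor ideal closed under colimits. By the bar construction, the map
\[
A \otimes V(\gamma) \rightarrow A \otimes_{P} I \simeq \fib(A \rightarrow A')
\]
is therefore an equivalence below weight $2\gamma$. Its source vanishes below weight $\gamma$, and in weight $\gamma$ it is $A_{0} \otimes_{k} V \simeq V$.
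\end{proof}

\begin{remark}
\label{rem:support}
If $W$ is a graded even cell algebra whose cells have positive weight, then $W_{0} \simeq k$ by Lemma \ref{lem:attaching}. Moreover, $W$ vanishes outside of the submonoid generated by the weights of its cells, because graded modules supported on a submonoid are closed under tensor products and colimits.
\end{remark}

\subsection{Flatness over complex bordism}

\begin{recollection}
\label{rec:wilson}
By a theorem of Wilson \cite{W}, the integral homology of the space $X = \Omega^{\infty}\Sigma^{2}\MU$ is free and concentrated in even degrees. Thus the $\Einf$-ring $\Sigma^{\infty}_{+}X$ has only even cells as a spectrum. We also use the periodic bordism spectrum $\MUP \simeq \bigoplus_{n \in \ZZ} \Sigma^{2n}\MU$, which is an $\Einf$-$\MU$-algebra with an invertible class in degree two.
\end{recollection}

The construction of $P$ in the following proof is adapted from \cite[\S 3]{HRW}.

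\begin{proposition}
\label{prop:wilson}
Let $T$ be an ungraded even cell algebra over $\MU$. If $T$ is even, then it is even flat as an $\MU$-module.
\end{proposition}

\begin{proof}
The ring $T' = T \otimes_{\MU} \MUP$ is even, and $T \rightarrow T'$ has an $\MU$-linear retraction. The spectrum of units $\mathrm{gl}_{1}T'$ is $\pi_{*}$-even and $\MU$ has even cells. Hence each class $t \in \pi_{2}T' \simeq \pi_{2}\mathrm{gl}_{1}T'$ extends to a map $\Sigma^{2}\MU \rightarrow \mathrm{gl}_{1}T'$. Under the adjunction $\Sigma^{\infty}_{+}\Omega^{\infty} \dashv \mathrm{gl}_{1}$ of \cite{ABGHR}, this gives an $\Einf$-map $\Sigma^{\infty}_{+}X \rightarrow T'$. Its restriction to $\Sigma^{\infty}_{+}S^{2} \simeq S^{0} \oplus S^{2}$ is $(1,t)$. Taking the coproduct of these maps, we obtain a map of $\Einf$-$\MUP$-algebras
\[
P = \MUP \otimes \bigotimes_{t \in \pi_{2}T'} \Sigma^{\infty}_{+}X \rightarrow T'.
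\]
It is surjective on $\pi_{2}$, and so on all homotopy groups by periodicity.

By Recollection \ref{rec:wilson}, $P$ is even flat over $\MU$, and in particular even. It follows that the fibre of $P \rightarrow T'$ is $\pi_{*}$-even. By Lemma \ref{lem:lifting}, the map $T \rightarrow T'$ factors through $P$. Therefore $T$ is a retract of the $\MU$-module $P$.
\end{proof}

\begin{corollary}
\label{cor:wilson}
Let $W$ be a graded even cell algebra over $\MU$ whose cells have positive weight. If $W_{\delta}$ is $\pi_{*}$-even for all $\delta \leq \gamma$, then $W_{\gamma}$ is even flat over $\MU$.
\end{corollary}

\begin{proof}
Attach a cell along every odd class of weight greater than $\gamma$, and repeat this countably many times. The result is an even cell algebra $W'$ which agrees with $W$ in weights at most $\gamma$, by Lemma \ref{lem:attaching}, and which is $\pi_{*}$-even in every weight. The direct sum functor is symmetric monoidal and preserves colimits, so Proposition \ref{prop:wilson} applies to $\bigoplus_{\delta} W'_{\delta}$. The module $W_{\gamma}$ is a summand of it.
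\end{proof}

\section{Construction of even covers}

Our goal here is to turn a detecting algebra into an even cover.

\subsection{A monoid of weights}

A positive weight is \emph{indecomposable} if it is not the sum of two positive weights.

\begin{lemma}
\label{lem:monoid}
There is an unbounded, well-ordered submonoid $\Gamma \subseteq \mathbb{R}_{\geq 0}$ in which the successor $\beta^{+}$ of every element $\beta$ is indecomposable.
\end{lemma}

\begin{proof}
We define well-ordered sets $\Gamma_{n} \subseteq [n,n+1)$ by induction on $n \geq 1$. Let $D_{n}$ consist of $n$ and of those sums $a+b$, with $a,b \in \Gamma_{1} \cup \dots \cup \Gamma_{n-1}$, which lie in $[n,n+1)$. Any sequence of pairs $(a,b)$ has a subsequence which is non-decreasing in both entries, so $D_{n}$ is well-ordered. For $d \in D_{n}$, let $d'$ be the least element of $D_{n} \cup \{n+1\}$ greater than $d$, and put
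\[
\Gamma_{n} = \{ d_{j} \mid d \in D_{n},\ j \geq 1 \}, \qquad d_{j} = d' - \frac{d'-d}{j}.
\]
The sequence $d = d_{1} < d_{2} < \dots$ lies in $[d,d')$, and these intervals are disjoint. Hence $\Gamma_{n}$ is well-ordered and contains $D_{n}$.

Let $\Gamma = \{0\} \cup \bigcup_{n} \Gamma_{n}$. If $a,b \in \Gamma$ are positive and $a+b \in [n,n+1)$, then $a,b < n$, since both are at least $1$. Thus $a+b \in D_{n}$. This shows that $\Gamma$ is a monoid, and that its decomposable elements lie in the sets $D_{n}$. The successor of $0$ is $1$, which is indecomposable. The successor of $d_{j}$ is $d_{j+1}$, which lies strictly between $d$ and $d'$ and so belongs to no $D_{n}$.
\end{proof}

\subsection{Deformations}

From now on $\Gamma$ is as in Lemma \ref{lem:monoid}. In this subsection $R$ is an $\Einf$-$\MU$-algebra.

\begin{definition}
A \emph{deformation} $(A,W)$ consists of
\begin{enumerate}
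\item a commutative algebra $A$ in $\Fil(R)$,
\item an even cell algebra $W$ in $\Gr(\MU)$ whose cells have positive weight,
\item an equivalence of graded $R$-algebras $\gr A \simeq R \otimes_{\MU} W$.
\end{enumerate}
A \emph{lift} of a class $z \in \pi_{n}W_{\gamma}$ is a class $x \in \pi_{n}A_{\gamma}$ with $\rho(x) = 1 \otimes z$.
\end{definition}

Note that $A_{0} \simeq (\gr A)_{0} \simeq R$. We regard deformations as objects of the $\infty$-category
\[
\CAlg(\Fil(R)) \times_{\CAlg(\Gr(R))} \CAlg(\Gr(\MU)).
\]
Both functors defining this pullback preserve colimits, so colimits in it are computed in each component.

\begin{construction}
\label{con:attach}
Let $(A,W)$ be a deformation, let $\gamma > 0$, and let $z_{i} \in \pi_{n_{i}}W_{\gamma}$ be odd classes with lifts $x_{i}$. Put $V = \bigoplus \Sigma^{n_{i}}\MU$. A choice of homotopies $\rho(x_{i}) \simeq 1 \otimes z_{i}$ determines a map
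\[
\big(\Sym((R \otimes_{\MU} V)(\gamma)),\ \Sym(V(\gamma))\big) \rightarrow (A,W)
\]
in the above pullback. Its pushout along the augmentation of the source is a new deformation. Its components are obtained from $A$ and $W$ by attaching even cells of weight $\gamma$ along the $x_{i}$ and the $z_{i}$, respectively.
\end{construction}

\begin{lemma}
\label{lem:flat_stages}
Let $(A,W)$ be a deformation such that $W_{\delta}$ is $\pi_{*}$-even for all $\delta \leq \gamma$. Then $\cofib(R \rightarrow A_{\gamma})$ and $A_{\gamma}$ are even flat over $R$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:wilson}, $(\gr A)_{\delta} \simeq R \otimes_{\MU} W_{\delta}$ is even flat for $\delta \leq \gamma$. For $\delta > 0$, Lemma \ref{lem:gr} gives a cofibre sequence
\[
\varinjlim_{\beta < \delta} \cofib(R \rightarrow A_{\beta}) \rightarrow \cofib(R \rightarrow A_{\delta}) \rightarrow (\gr A)_{\delta}.
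\]
The claim follows by transfinite induction, using Recollection \ref{rec:flat}(1).
\end{proof}

The following is the key step, and it is where the detecting algebra is used.

\begin{proposition}
\label{prop:key}
Suppose that $R$ has a detecting algebra $B$. Let $(A,W)$ be a deformation and $\gamma > 0$ a weight such that
\begin{enumerate}
\item the cells of $W$ have weight at most $\gamma$,
\item $W_{\delta}$ is $\pi_{*}$-even for all $\delta < \gamma$,
\item $A_{<\gamma}$ is $\pi_{*}$-even.
\end{enumerate}
Then every class $z \in \pi_{n}W_{\gamma}$ has a lift.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gr}, we have to show that the boundary
\[
\partial(1 \otimes z) \in \pi_{n-1}A_{<\gamma}
\]
vanishes. By $(2)$ and Lemma \ref{lem:flat_stages}, the module $A_{<\delta}$ is even flat for each $\delta \leq \gamma$.

Consider the map
\[
B \otimes_{R} \rho \colon B \otimes_{R} uA \rightarrow B \otimes_{R} \gr A
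\]
as a map of commutative algebras in $\Gr(\MU)$. Its fibre in weight $\delta$ is $B \otimes_{R} A_{<\delta}$, which is $\pi_{*}$-even for $\delta \leq \gamma$ by Recollection \ref{rec:flat}(2). By $(1)$ and Lemma \ref{lem:lifting}, the composite
\[
W \rightarrow R \otimes_{\MU} W \simeq \gr A \rightarrow B \otimes_{R} \gr A
\]
factors through $B \otimes_{R} uA$. In particular, the image of $z$ in $\pi_{n}(B \otimes_{R} (\gr A)_{\gamma})$ comes from $\pi_{n}(B \otimes_{R} A_{\gamma})$, and so has zero boundary. By naturality, $\partial(1 \otimes z)$ lies in the kernel of
\[
\pi_{n-1}A_{<\gamma} \rightarrow \pi_{n-1}(B \otimes_{R} A_{<\gamma}).
\]
The module $A_{<\gamma}$ is even flat and $\pi_{*}$-even, so this kernel is zero by Proposition \ref{prop:detecting}.
\end{proof}

\subsection{The induction}

\begin{theorem}
\label{thm:cover}
An $\Einf$-ring which has a detecting algebra has an even cover.
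\end{theorem}

\begin{proof}
Let $R$ be the given ring. By Corollary \ref{cor:base_change}, $R \otimes \MU$ has a detecting algebra. By Remark \ref{rem:composites}, an even cover of $R \otimes \MU$ is also one of $R$. So we may assume that $R$ is an $\Einf$-$\MU$-algebra.

By transfinite induction on $\gamma \in \Gamma$, we construct a sequence of deformations $(A^{\gamma},W^{\gamma})$. We start with the unit $(A^{0},W^{0}) = (\mathbf{1},\mathbf{1})$. For $\gamma > 0$, the deformation $(A^{\gamma},W^{\gamma})$ will be obtained from the colimit of the earlier ones by applying Construction \ref{con:attach} in weight $\gamma$ only. By Lemma \ref{lem:attaching}, weights less than $\gamma$ are then unchanged at stage $\gamma$. We will arrange that
\begin{enumerate}
\item[(a)] $W^{\gamma}_{\gamma}$ is $\pi_{*}$-even,
\item[(b)] if $\gamma = \beta^{+}$, then $A^{\gamma}_{\beta} \rightarrow A^{\gamma}_{\gamma}$ is zero on odd homotopy groups.
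\end{enumerate}
Both properties persist at all later stages, and (a) holds for $\gamma = 0$ since $\MU$ is even.

Suppose first that $\gamma = \beta^{+}$ is a successor. The cells of $W^{\beta}$ have weight less than $\gamma$, and $\gamma$ is indecomposable, so $W^{\beta}_{\gamma} = 0$ by Remark \ref{rem:support}. Let $x_{i} \in \pi_{*}A^{\beta}_{\gamma}$ be the images of all the odd classes of $A^{\beta}_{\beta}$. They are lifts of $z_{i} = 0$, and we define $(A^{\gamma},W^{\gamma})$ by applying Construction \ref{con:attach} to them. By Lemma \ref{lem:attaching}, $W^{\gamma}_{\gamma}$ is a sum of even suspensions of $\MU$, and each $x_{i}$ vanishes in $A^{\gamma}_{\gamma}$. This gives (a) and (b).

Suppose next that $\gamma > 0$ is a limit, and let $(A,W)$ be the colimit of the earlier stages. The cells of $W$ have weight less than $\gamma$, and $W_{\delta}$ is $\pi_{*}$-even for $\delta < \gamma$ by (a). If $\beta < \gamma$, then also $\beta^{+} < \gamma$, so (b) shows that $A_{<\gamma}$ is $\pi_{*}$-even. By Proposition \ref{prop:key}, every odd class of $W_{\gamma}$ has a lift, and we apply Construction \ref{con:attach} to all of them. The new cells have weight $\gamma$ and nothing changes in lower weights, so the hypotheses of Proposition \ref{prop:key} still hold. We can therefore repeat this step countably many times, and we let $(A^{\gamma},W^{\gamma})$ be the colimit. An odd class of $W^{\gamma}_{\gamma}$ comes from a finite step and is killed in the next one. This gives (a) and completes the induction.

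Now let $(A,W)$ be the colimit of all the $(A^{\gamma},W^{\gamma})$, and consider the $\Einf$-$R$-algebra
\[
T = \varinjlim_{\gamma \in \Gamma} A_{\gamma}.
\]
By (b), $T$ is even. By (a) and Lemma \ref{lem:flat_stages}, $\cofib(R \rightarrow T)$ is a filtered colimit of even flat modules. Hence $R \rightarrow T$ is an even cover.
\end{proof}

\begin{remark}
The two kinds of stages do different jobs. Successor stages kill odd classes of the filtered algebra, and add only free generators to $W$. Limit stages kill the odd classes of $W$ created by products and extended powers. With integer weights, the cells needed to make $A_{<\gamma}$ even would have to be placed in weight $\gamma-1$ or below, where they could spoil the identification of $\gr A$ with $R \otimes_{\MU} W$.
\end{remark}

\section{Comparison with the \texorpdfstring{$\Einf$}{E-infinity}-even filtration}

We now deduce the main theorem and apply it to two families of rings.

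\subsection{The criterion}

\begin{recollection}
\label{rec:comparison}
The $\Einf$-even filtration of an $R$-module $M$ is
\[
\fil^{q}_{\hrw/R}(M) \simeq \varprojlim_{B} \tau_{\geq 2q}(B \otimes_{R} M),
\]
where $B$ runs over even $\Einf$-$R$-algebras \cite[\S 2.1]{HRW}. The even filtration is a functor of the pair $(R,M)$. The component of $c_{M}$ at $B$ is the map
\[
\fil^{*}_{ev/R}(M) \rightarrow \fil^{*}_{ev/B}(B \otimes_{R} M) \simeq \tau_{\geq 2*}(B \otimes_{R} M)
\]
provided by this functoriality \cite[Construction 7.4]{P}.
\end{recollection}

\begin{theorem}
\label{thm:comparison}
For any $\Einf$-ring $R$, the following are equivalent:
\begin{enumerate}
\item $c_{M}$ is an equivalence after completion for every $R$-module $M$,
\item $c_{R}$ is an equivalence after completion,
\item $c_{R}$ induces an injection $\Hev^{0,q}(R) \rightarrow \pi_{2q}\gr^{q}_{\hrw/R}(R)$ for each $q \in \ZZ$,
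\item $R$ has a map to an even $\Einf$-ring whose cofibre is homologically even,
\item $R$ has an even cover.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(1 \Rightarrow 2 \Rightarrow 3)$ are immediate, $(4 \Rightarrow 5)$ is Theorem \ref{thm:cover}, and $(5 \Rightarrow 1)$ is \cite[Theorem 7.5]{P}.

$(3 \Rightarrow 4)$ We have $\gr^{q}_{\hrw/R}(R) \simeq \varprojlim_{B} \Sigma^{2q}\pi_{2q}B$. The homotopy group of this spectrum in degree $2q$ is the ordinary limit of the groups $\pi_{2q}B$. Thus each non-zero homogeneous class $z \in \Hev^{0,*}(R)$ has non-zero image in the homotopy of some even $\Einf$-$R$-algebra $B_{z}$. The map of pairs $(R,R) \rightarrow (B_{z},B_{z})$ factors through $(R,B_{z})$, so $z$ is non-zero in $\Hev^{0,*}(R,B_{z})$. It follows that the even $R$-algebra $\prod_{z} B_{z}$ satisfies condition $(2)$ of Proposition \ref{prop:detecting}, and hence also condition $(1)$.
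\end{proof}

\begin{remark}
If $R$ is connective, then $\fil^{*}_{ev/R}(R)$ is complete \cite[Theorem 8.3]{P}. The $\Einf$-even filtration is always complete, so in this case $(2)$ says that $c_{R}$ itself is an equivalence. For any $R$, an even cover is also an eff map in the sense of Hahn-Raksit-Wilson \cite[Proposition 6.19]{P}.
\end{remark}

\begin{corollary}
Let $R \rightarrow R'$ be a map of $\Einf$-rings such that $\Hev^{0,*}(R) \rightarrow \Hev^{0,*}(R')$ is injective. If $R'$ has an even cover, then so does $R$. In particular, rings with an even cover are closed under retracts.
\end{corollary}

\begin{proof}
By naturality of the comparison map, condition $(3)$ passes from $R'$ to $R$.
\end{proof}

\subsection{Example: Rings with torsion-free zero line}

\begin{lemma}
\label{lem:rational}
Every $\Einf$-$\QQ$-algebra $R$ has an even cover.
\end{lemma}

\begin{proof}
The free $\Einf$-$\QQ$-algebra $\Lambda$ on a class $x$ of odd degree $n$ has homotopy ring $\QQ[x]/x^{2}$. The periodic free resolution of $\QQ$ over this ring gives a cell structure on the $\Lambda$-module $\QQ$. It has one cell of dimension $j(n+1)$ for each $j \geq 0$, the first being the unit. So $\Lambda \rightarrow \QQ$ is faithfully even flat. Any odd class of $R$ is therefore killed by a faithfully even flat map $R \rightarrow R \otimes_{\Lambda} \QQ$. Kill all odd classes in turn, repeat this countably many times, and apply Remark \ref{rem:composites}.
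\end{proof}

\begin{theorem}
\label{thm:torsion_free}
Every $\Einf$-ring $R$ has an even $\Einf$-algebra $B$ such that the kernel of $\Hev^{0,*}(R) \rightarrow \pi_{2*}B$ is the torsion subgroup. Consequently, the conditions of Theorem \ref{thm:comparison} hold if $\Hev^{0,*}(R)$ is torsion-free. This is the case if there is a map of $R$-modules $R \rightarrow E$ with homologically even cofibre such that $\pi_{*}E$ is even and torsion-free.
\end{theorem}

\begin{proof}
Let $R \otimes \QQ \rightarrow B$ be an even cover with cofibre $C$, and let $R \rightarrow E'$ be an envelope. The $(R \otimes \QQ)$-module $E' \otimes \QQ$ is $\pi_{*}$-even, and hence so is its tensor product with $C$. Therefore the last map in
\[
\Hev^{0,*}(R) \rightarrow \pi_{2*}E' \rightarrow \pi_{2*}E' \otimes \QQ \rightarrow \pi_{2*}(B \otimes_{R} E')
\]
is injective. The first map is injective by Recollection \ref{rec:sheaves}(2), so the kernel of the composite is the torsion subgroup. The composite factors through the rational vector space $\pi_{2*}B$, which proves the first claim. If the zero line is torsion-free, then $B$ is detecting. Finally, for $E$ as in the statement, the zero line injects into $\pi_{2*}E$.
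\end{proof}

In particular, a faithfully even flat map of $\Eone$-rings from $R$ to an even ring with torsion-free homotopy guarantees that $R$ also has a cover by an even $\Einf$-ring.

\subsection{Example: Rings with exterior homotopy}

\begin{theorem}
\label{thm:exterior}
Let $R$ be an $\Einf$-ring such that $\pi_{*}R$ or $\MU_{*}R$ is an exterior algebra on a set of odd classes $x_{i}$ over a torsion-free ring $L$ concentrated in even degrees. Then $R$ satisfies the conditions of Theorem \ref{thm:comparison}.
\end{theorem}

\begin{proof}
Since an even cover of $R \otimes \MU$ is one of $R$, it suffices to treat $\pi_{*}R$. Let $\Lambda$ be the free $\Einf$-$\QQ$-algebra on the $x_{i}$, and let $B = (R \otimes \QQ) \otimes_{\Lambda} \QQ$. As $\pi_{*}R \otimes \QQ$ is free over $\pi_{*}\Lambda$, we have $\pi_{*}B \simeq L \otimes \QQ$. The image of $\pi_{*}R \rightarrow \pi_{*}B$ is $L \simeq \pi_{*}R/(x_{i})$.

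Let $F_{\bullet} \rightarrow L$ be the Koszul resolution over $\pi_{*}R$. The module $F_{n}$ is free on the divided power monomials of length $n$ in the $x_{i}$, so its generators have internal degree congruent to $n$ modulo $2$. Let $K_{n}$ be the image of $F_{n+1} \rightarrow F_{n}$. We construct $R$-modules
\[
R = E_{0} \rightarrow E_{1} \rightarrow E_{2} \rightarrow \cdots \rightarrow B
\]
such that $\pi_{*}E_{n} \rightarrow \pi_{*}B$ has image $L$ and kernel $\Sigma^{n}K_{n}$. This holds for $n = 0$.

Given $E_{n}$, realize the composite $\Sigma^{n}F_{n+1} \rightarrow \Sigma^{n}K_{n} \rightarrow \pi_{*}E_{n}$ by a map from a free $R$-module on odd classes, and let $E_{n+1}$ be the cofibre. The map to $B$ extends over $E_{n+1}$, and we have an exact sequence
\[
0 \rightarrow L \rightarrow \pi_{*}E_{n+1} \rightarrow \Sigma^{n+1}K_{n+1} \rightarrow 0.
\]
The quotient is generated by odd classes, whose preimages map to zero in $\pi_{*}B$. Since $L$ injects into $\pi_{*}B$, it follows that $\pi_{*}E_{n+1}$ is the direct sum of $L$ and the kernel of the map to $\pi_{*}B$. That kernel is thus $\Sigma^{n+1}K_{n+1}$, and the image is $L$.

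Let $E = \varinjlim E_{n}$. Each transition map kills $\Sigma^{n}K_{n}$, so $\pi_{*}E \simeq L$ is even and torsion-free. The cofibre of $R \rightarrow E$ is built from even cells, so it is even flat. Now apply Theorem \ref{thm:torsion_free}.
\end{proof}

\section{Descent along pure maps}

In this last section $f \colon R \rightarrow S$ is a map of $\Eone$-rings, and $C$ is its cofibre as an $R$-bimodule. Classically, the maps of commutative rings along which modules descend are the universally injective ones; see \cite{AF} for this theorem of Olivier and its history. We prove a counterpart for the even filtration.

\begin{definition}
We say that $f$ is \emph{evenly pure} if $\pi_{2*}E \rightarrow \Hev^{0,*}(R, S \otimes_{R} E)$ is injective for every $\pi_{*}$-even $R$-module $E$. By Lemma \ref{lem:mono}, it is equivalent to ask that each $\F_{E} \rightarrow \F_{S \otimes_{R} E}$ be a monomorphism.
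\end{definition}

\begin{example}
If $C$ is even flat as a right $R$-module, then $f$ is evenly pure, since $C \otimes_{R} E$ is $\pi_{*}$-even and hence homologically even. If $f$ is a filtered colimit of split monomorphisms of bimodules $R \rightarrow S_{\alpha}$, then it is evenly pure by Recollection \ref{rec:sheaves}(1). The second case includes all universally injective maps of discrete commutative rings, flat or not.
\end{example}

\begin{theorem}
\label{thm:descent}
The map $f$ is evenly pure if and only if
\begin{equation}
\label{eq:descent}
\fil^{*}_{ev/R}(M) \rightarrow \varprojlim \fil^{*}_{ev/R}(S^{\otimes_{R} \bullet+1} \otimes_{R} M)
\end{equation}
is an equivalence after completion for every $R$-module $M$. In this case, the fibre of \eqref{eq:descent} is the constant filtered spectrum on
\[
\Phi = \fib(M \rightarrow \varprojlim S^{\otimes_{R} \bullet+1} \otimes_{R} M).
\]
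\end{theorem}

\begin{proof}
Suppose that $f$ is evenly pure, and let $M \rightarrow E$ be an envelope. The composite $\F_{M} \rightarrow \F_{E} \rightarrow \F_{S \otimes_{R} E}$ is a monomorphism and factors through $\F_{S \otimes_{R} M}$. Applying this to all suspensions of $M$, we see that $\F_{M}(q) \rightarrow \F_{S \otimes_{R} M}(q)$ is a monomorphism for all $q \in \frac{1}{2}\ZZ$.

We can now run the dimension shifting argument of \cite[Theorem 6.26]{P}. Fix $q$, and let $K^{\bullet}(M)$ be the augmented Moore complex with terms
\[
K^{n}(M) = \F_{S^{\otimes_{R} n+1} \otimes_{R} M}(q), \qquad n \geq -1.
\]
The map $K^{n}(M) \rightarrow K^{n}(S \otimes_{R} M)$ is a monomorphism. For $n = -1$ this was just shown, and for $n \geq 0$ it is split by the multiplication of $S$. As this holds for every $q$, we get a short exact sequence of complexes
\[
0 \rightarrow K^{\bullet}(M) \rightarrow K^{\bullet}(S \otimes_{R} M) \rightarrow K^{\bullet}(C \otimes_{R} M) \rightarrow 0.
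\]
The middle complex is exact, because the cobar resolution of an $S$-module is split. Hence $\mathrm{H}^{n+1}K^{\bullet}(M) \simeq \mathrm{H}^{n}K^{\bullet}(C \otimes_{R} M)$ for all $n$ and $M$. Cohomology vanishes in degrees $n \leq -2$, so by induction it vanishes in all degrees. By \cite[Proposition 5.5]{P}, exactness of these complexes for all $q$ implies that \eqref{eq:descent} is an equivalence on associated graded objects.

The fibre $\Phi^{*}$ of \eqref{eq:descent} is then a constant filtered spectrum. By Recollection \ref{rec:sheaves}(4), and since limits preserve truncatedness, the cofibre of $\Phi^{q} \rightarrow \Phi$ is $(2q-1)$-truncated. This cofibre does not depend on $q \in \ZZ$, so it is zero.

Conversely, suppose that \eqref{eq:descent} is an equivalence after completion for $M = \Sigma E$, where $E$ is $\pi_{*}$-even. The functor $\gr^{q}_{ev/R}$ takes $(2q+1)$-truncated values. Hence $\pi_{2q+1}$ of the limit of the cobar diagram injects into $\pi_{2q+1}$ of its zeroth term, and so
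\[
\pi_{2q+1}\gr^{q}_{ev/R}(\Sigma E) \rightarrow \pi_{2q+1}\gr^{q}_{ev/R}(S \otimes_{R} \Sigma E)
\]
is injective. By Recollection \ref{rec:sheaves}(4), this is the map $\pi_{2q}E \rightarrow \Hev^{0,q}(R, S \otimes_{R} E)$.
\end{proof}

\begin{corollary}
Let $R$ be an $\mathbf{E}_{2}$-ring and $S$ an $\Eone$-$R$-algebra whose tensor powers over $R$ are homologically even as left $R$-modules. Then Theorem \ref{thm:descent} remains true if the even filtration of each $S^{\otimes_{R} n+1} \otimes_{R} M$ is taken relative to the ring $S^{\otimes_{R} n+1}$.
\end{corollary}

\begin{proof}
Restriction of scalars along a map of $\Eone$-rings with homologically even target does not change the even filtration \cite[Theorem 6.14]{P}.
\end{proof}

\begin{warning}
When the ring varies, even purity alone is not enough. Let $R$ be a field and let $S = \mathrm{End}_{R}(V)$ with $V = R \oplus \Sigma R$. The unit map splits, so it is evenly pure. As a left module over itself, $S \simeq V \oplus \Sigma^{-1}V$, so that $\Sigma S$ is perfect even. Then both $S$ and $\Sigma S$ are homologically even over $S$, which forces $\gr^{*}_{ev/S}(S) = 0$. The same holds for all positive tensor powers of $S$, whereas $\gr^{0}_{ev/R}(R) \simeq R$.
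\end{warning}

\end{document}
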